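\documentclass[11pt,oneside,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Maximizing Sequence-Submodular Functions:\\ A Short Proof of the Greedy Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online advertising, revenue depends on which actions are taken, in what order, and for how long. Alaei, Makhdoumi, and Malekian proved that if such an objective is sequence-non-decreasing, sequence-submodular, and differentiable, then a schedule that always gains value at no less than $\alpha$ times the best available rate collects a $1-e^{-\alpha}$ fraction of the optimum. Their proof rests on four lemmas about the derivatives of the objective.

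We prove this theorem with no lemmas, using only the mean value theorem and one finite telescoping sum. The same argument gives their theorem for discrete sequences, and a small change to it removes the differentiability assumption.
\end{abstract}

\section{Introduction}

A search engine that sells advertising must decide, throughout the day, which ads to attach to which queries. It follows one assignment for a while and moves to another as budgets are spent. Its decision is thus a sequence of actions with durations, and an action earns less when more has been done before it.

The obvious policy is to run whichever action currently earns fastest. For non-decreasing submodular functions of sets, \citet{NWF78} showed that the analogous policy obtains $1-1/e$ of the optimum under a cardinality constraint. \citet{AMM21} established the same guarantee for sequences of actions with real durations. Their analysis is much longer than the one for sets, because the greedy condition controls instantaneous rates, whereas a competing sequence runs each action for a positive time. They connect the two by proving monotonicity properties of the rates and then integrating along the competing sequence. In this paper, we show that this work can be avoided.

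\subsection{Contribution}

Our main contribution is a short proof of the continuous theorem of \citet[Theorem~1]{AMM21}, for every $\alpha\in[0,1]$ and with no additional hypothesis. If the guarantee failed against a sequence $O$, then at some moment every action would be \emph{strictly} too slow to close the gap to $O$ within one time horizon. A strict bound on an initial rate remains true over a short duration. We can therefore cut $O$ into finitely many pieces that are all too slow, and adding their contributions gives a contradiction.

Submodularity is applied only to these finite pieces, so it never has to be translated into a statement about derivatives. This removes all four lemmas of the original proof (Lemmas 6--9 in the arXiv version):
\begin{itemize}
\item the representation of the objective as a sum of integrals of rates;
\item the monotonicity of a rate in the preceding sequence, outside an exceptional set;
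\item the monotonicity of a rate in the elapsed duration;
\item the averaging argument that combines these three facts to find a fast action.
\end{itemize}
No result about submodular functions is invoked in their place.

The proof has two further consequences. First, it covers the discrete theorem of \citet[Theorem~3]{AMM21} with no new estimate, so the two settings do not need separate analyses. Second, it adapts to objectives that are neither differentiable nor continuous. Our claim of simplification concerns the continuous theorem, and hence the two theorems together. The discrete theorem alone already has a proof of a few lines, and we do not claim to improve on it.

\subsection{Related Work}

The plan of the proof goes back to \citet{NWF78}: bound the gap to the optimum by a telescoping sum of marginal values, and deduce that the gap decays exponentially. \citet{GS07} treat approximate greedy choices for set functions. The differential form of the decay is familiar from the continuous greedy algorithm of \citet{V08}, and the exponential weight that we use is the integrating factor of \citet{AMM21}. We use this standard step in the contrapositive, which supplies the strict inequality that we need.

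The closest earlier analysis for sequences is that of \citet{SG08}, who also allow real durations. Their algorithm appends an action and a duration that maximize the \emph{average} gain per unit time, and they obtain $1-1/e$ from a recurrence over these steps. This rule differs from the instantaneous rule considered here. For example, if there is one action and running it for time $x$ is worth $1-e^{-x}$, then every schedule obeys the instantaneous rule, but no duration maximizes the average gain. To transfer their analysis, one would compare average gains with instantaneous rates, subdivide the greedy schedule, and control the error as the mesh tends to zero. In our proof, the comparison is absorbed into the telescoping sum that all of these analyses contain, and the other two tasks do not arise.

Later work has concentrated on discrete sequences. \citet{ZCPM16} refine the recurrence using curvature, \citet{BFP21} allow insertions at arbitrary positions, and \citet{QLFT21} compare the various hypotheses. We know of no earlier proof of the continuous theorem other than the original one.

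Three other ingredients have precedents. Cutting a duration into short pieces is the classical way to bound a subadditive function by its slope at zero; see \citet[Chapter~VII]{HP57}. The upper bound on the optimum given by a single greedy prefix appears as a dual solution in \citet{CC23}. Linear interpolation of discrete greedy values is standard for knapsack constraints; see, for example, \citet{AYZ19}. What we add is the arrangement of these ideas into an argument that needs no theory of the rates.

\subsection{Organization}

Section~\ref{sec:con} defines continuous sequence functions and states the main theorem, followed by its version without differentiability. Section~\ref{sec:dis} treats discrete sequences, and Section~\ref{sec:end} concludes. The appendix contains the complete proofs.

\section{Continuous Sequence-Submodular Functions and the Greedy Guarantee}\label{sec:con}

In this section, we recall the model of \citet{AMM21}, keeping their notation, and then state the guarantee.

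\subsection{Continuous Sequences: Notation and Operations}

Fix a finite set $\mathcal S$ of actions. A \emph{continuous sequence} is a finite list
\[
A=((s_1,\Delta t_1),\dots,(s_k,\Delta t_k)),\qquad s_i\in\mathcal S,\quad \Delta t_i>0,
\]
which runs $s_1$ for time $\Delta t_1$, then $s_2$ for time $\Delta t_2$, and so on. We call the pairs \emph{blocks}. The length of $A$ is $|A|=\sum_i\Delta t_i$, and $\emptyset$ is the empty sequence. Two lists that run the same action at every time are identified. In particular, splitting a block $(s,x+y)$ into $(s,x),(s,y)$ does not change the sequence.

\begin{definition}[Operations]
The \emph{concatenation} $A\bot B$ runs $A$ and then $B$. The \emph{prefix} $A_{[0,t)}$ is the part of $A$ before time $t$. We say that $A$ is \emph{dominated} by $B$, written $A\prec B$, if $A$ results from deleting finitely many time intervals from $B$ and concatenating what remains.
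\end{definition}

\subsection{Monotonicity, Submodularity, and Differentiability}

Let $u$ be a real-valued function of continuous sequences. The \emph{marginal value} of $B$ after $A$ is $u(B|A)=u(A\bot B)-u(A)$.

\begin{definition}\label{def:u}
The function $u$ is
\begin{itemize}
\item \emph{sequence-non-decreasing} if $u(\emptyset)=0$ and $u(A)\le u(B)$ whenever $A\prec B$;
\item \emph{sequence-submodular} if $u(C|A)\ge u(C|B)$ for all $C$ whenever $A\prec B$;
\item \emph{differentiable} if, for each $A$, the map $t\mapsto u(A_{[0,t)})$ is continuous, and is continuously differentiable outside a finite set.
\end{itemize}
\end{definition}

\begin{assumption}\label{as:con}
The function $u$ has all three properties of Definition~\ref{def:u}.
\end{assumption}

\begin{example}
In a fluid model of ad allocation, action $s$ charges advertiser $j$ at rate $p_j(s)\ge0$ until her budget $B_j$ is spent. The revenue is
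\[
u(A)=\sum_j\min\Bigl\{B_j,\ \sum_i p_j(s_i)\,\Delta t_i\Bigr\}.
\]
Assumption~\ref{as:con} holds because $z\mapsto\min\{B_j,z\}$ is non-decreasing, concave, and piecewise linear.
\end{example}

\subsection{Greedy Algorithm for Continuous Sequence Functions}

Given a horizon $T>0$, we wish to maximize $u$ over sequences of length at most $T$. The rate of action $s$ after $A$, once $s$ has run for time $\delta$, and its initial rate are
\[
\dot u_s(\delta|A)=\frac{d}{dx}u((s,x)|A)\Big|_{x=\delta},
\qquad
\dot u_s(0|A)=\lim_{\delta\to0^+}\dot u_s(\delta|A).
\]
The greedy algorithm runs, at each moment, an action whose rate is at least $\alpha$ times the largest initial rate then available. The main theorem applies to any sequence with this property.

\begin{theorem}[\citealp{AMM21}, Theorem~1]\label{thm:con}
Let $u$ satisfy Assumption~\ref{as:con}, let $\alpha\in[0,1]$, and let $H$ be a continuous sequence of length $T$ such that
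\begin{equation}\label{eq:greedy}
\frac{d}{dt}u(H_{[0,t)})\ \ge\ \alpha\max_{s\in\mathcal S}\dot u_s(0|H_{[0,t)})
\end{equation}
for all but finitely many $t\in[0,T)$. Then every continuous sequence $O$ with $|O|\le T$ satisfies
\[
u(H)\ \ge\ (1-e^{-\alpha})\,u(O).
\]
\end{theorem}

The original statement is the case in which \eqref{eq:greedy} holds for every $t$ and $O$ is optimal. In the form above, no convention is needed for the derivative at a switching time, and the optimum need not be attained.

We sketch the argument for $\alpha=T=1$ and give the details in the appendix. If the conclusion fails, then $e^t\bigl(u(O)-u(H_{[0,t)})\bigr)$ ends higher than it starts, so its derivative is positive at some time. Let $A$ be the prefix at that time and let $\lambda=u(O)-u(A)$ be the remaining gap. The greedy rate there is less than $\lambda$, and hence so is the initial rate of every action. Each sufficiently short piece of $O$ therefore adds less than $\lambda$ per unit time to $A$. By submodularity, all of $O$ adds less than $\lambda$. By monotonicity, it adds at least $\lambda$.

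The sketch never differentiates along $O$. This leads to the following extension, in which the derivative along $H$ exists almost everywhere simply because $u$ is monotone.

\begin{proposition}\label{prop:rough}
Let $u$ be sequence-non-decreasing and sequence-submodular, and define
\[
r_s(A)=\limsup_{x\to0^+}\frac{u((s,x)|A)}{x}\in[0,\infty].
\]
Let $\alpha\in(0,1]$ and $|H|=T$. If $\frac{d}{dt}u(H_{[0,t)})\ge\alpha\max_s r_s(H_{[0,t)})$ for almost every $t\in[0,T]$, then $u(H)\ge(1-e^{-\alpha})u(O)$ whenever $|O|\le T$.
\end{proposition}

The proofs use domination only in the forms $A\prec A\bot B$ and $B\prec A\bot B$, and they use submodularity only for the first of these. The weaker monotonicity and submodularity conditions of \citet{SG08} are therefore sufficient throughout.

\section{Discrete Sequence-Submodular Functions and the Greedy Guarantee}\label{sec:dis}

We now turn to actions that take one unit of time and cannot be divided.

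\subsection{Discrete Sequences: Notation and Operations}

A \emph{discrete sequence} is a finite list $A=(s_1,\dots,s_k)$ of actions. Its length is $|A|=k$, and its prefixes are $A_{[1,i]}=(s_1,\dots,s_i)$, with $A_{[1,0]}=\emptyset$. Here $A\prec B$ means that $A$ is a subsequence of $B$. Concatenation, marginal values, and the first two properties of Definition~\ref{def:u} are defined as before.

\begin{assumption}\label{as:dis}
The function $u$ is defined on discrete sequences and has the first two properties of Definition~\ref{def:u}.
\end{assumption}

\subsection{Greedy Algorithm for Discrete Sequence Functions}

The horizon $T$ is now a positive integer. In each step, the greedy algorithm appends an action whose marginal value is at least $\alpha$ times the largest one.

\begin{theorem}[\citealp{AMM21}, Theorem~3]\label{thm:dis}
Let $u$ satisfy Assumption~\ref{as:dis}, let $\alpha\in[0,1]$, and let $H=(s_1,\dots,s_T)$ satisfy
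\begin{equation}\label{eq:greedydis}
u(s_i|H_{[1,i-1]})\ \ge\ \alpha\max_{s\in\mathcal S}u(s|H_{[1,i-1]}),\qquad i=1,\dots,T.
\end{equation}
Then $u(H)\ge(1-e^{-\alpha})u(O)$ for every discrete sequence $O$ with $|O|\le T$.
\end{theorem}

To prove it, we join the values of the greedy prefixes by line segments and repeat the argument for Theorem~\ref{thm:con}. The pieces of $O$ are now its individual actions.

\section{Conclusion}\label{sec:end}

We proved the $1-e^{-\alpha}$ guarantee for continuous and discrete sequence-submodular functions by a single argument. The mean value theorem selects one prefix at which all actions are strictly too slow, and a finite sum shows that no such prefix exists. Both theorems are recovered in full, so any application that invokes them is unaffected. The reductions from ad allocation and query rewriting in \citet{AMM21} are separate arguments, which we have not revisited.

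\section{Appendix}

\subsection{Proofs of Section~\ref{sec:con}}

\subsubsection*{Proof of Theorem~\ref{thm:con}}

Suppose that $u(H)<(1-e^{-\alpha})u(O)$. Since $u\ge0$, this forces $\alpha>0$ and $O\ne\emptyset$.

\medskip\noindent\textbf{Step 1: Choose a prefix.}
Let
\[
f(t)=u(H_{[0,t)}),\qquad g(t)=e^{\alpha t/T}\bigl(u(O)-f(t)\bigr).
\]
Our supposition says that $g(T)>g(0)$. Split $[0,T]$ at the finitely many times where $f'$ does not exist or \eqref{eq:greedy} does not hold. Across one of the resulting intervals $g$ increases, so the mean value theorem gives an interior point $t$ of that interval with $g'(t)>0$. Since $f$ is non-decreasing, this yields
\begin{equation}\label{eq:slow}
0\ \le\ f'(t)\ <\ \alpha\,\frac{u(O)-f(t)}{T}.
\end{equation}
Put $A=H_{[0,t)}$ and $\lambda=(u(O)-u(A))/T$. By \eqref{eq:slow} and \eqref{eq:greedy}, we have $\lambda>0$ and $\dot u_s(0|A)<\lambda$ for every action $s$.

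\medskip\noindent\textbf{Step 2: Cut $O$.}
For each $s$ and all sufficiently small $x>0$, the mean value theorem gives some $\delta\in(0,x)$ with $u((s,x)|A)=x\,\dot u_s(\delta|A)<\lambda x$. Splitting each block of $O$ into sufficiently many equal parts, we obtain
\begin{equation}\label{eq:pieces}
O=P_1\bot\cdots\bot P_N,\qquad u(P_j|A)<\lambda|P_j|\quad\text{for all } j.
\end{equation}

\medskip\noindent\textbf{Step 3: Add the pieces.}
Using monotonicity ($O\prec A\bot O$), telescoping, submodularity, and \eqref{eq:pieces}, in this order,
\begin{align*}
\lambda T=u(O)-u(A)\ \le\ u(O|A)
&=\sum_{j=1}^N u(P_j|A\bot P_1\bot\cdots\bot P_{j-1})\\
&\le\sum_{j=1}^N u(P_j|A)\ <\ \lambda|O|\ \le\ \lambda T.
\end{align*}
This is a contradiction. \qed

\subsubsection*{Proof of Proposition~\ref{prop:rough}}

Suppose that the conclusion fails, and define $f$ and $g$ as above. In place of the mean value theorem we use Lebesgue's theorem: a non-decreasing function $F:[0,T]\to\mathbb R$ is differentiable almost everywhere, and $\int_0^T F'\le F(T)-F(0)$. Applying it to $F(t)=e^{\alpha t/T}f(t)$ gives
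\[
\int_0^T g'(t)\,dt\ \ge\ g(T)-g(0)\ >\ 0.
\]
Thus \eqref{eq:slow} holds on a set of positive measure, and in particular at some $t$ where the greedy hypothesis holds. With $A$ and $\lambda$ as in Step~1, we get $\lambda>0$ and $r_s(A)<\lambda$ for all $s$. By the definition of $r_s(A)$, we have $u((s,x)|A)<\lambda x$ for all sufficiently small $x>0$. This gives \eqref{eq:pieces}, and Step~3 applies unchanged. \qed

\subsection{Proofs of Section~\ref{sec:dis}}

\subsubsection*{Proof of Theorem~\ref{thm:dis}}

Suppose that the conclusion fails, so that again $\alpha>0$ and $O\neq\emptyset$. Let $f$ be the piecewise linear interpolation of the values $f(i)=u(H_{[1,i]})$ for $i=0,\dots,T$. As in Step~1, inequality \eqref{eq:slow} holds at some $t$ in some interval $(i-1,i)$. Put $A=H_{[1,i-1]}$ and $\lambda=(u(O)-u(A))/T$. Since $f'(t)=u(s_i|A)$ and $f(t)\ge u(A)$, we obtain $0\le u(s_i|A)<\alpha\lambda$. Hence $\lambda>0$ and, by \eqref{eq:greedydis}, $u(s|A)<\lambda$ for every $s$. So \eqref{eq:pieces} holds with the individual actions of $O$ as the pieces, and Step~3 applies unchanged. \qed

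\end{document}
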